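# Positive entropy and robust periodic solutions for typical cellular automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a cellular automaton whose rule is chosen uniformly among all rules with $n$ states and $k$ consecutive neighbors. We prove that its topological entropy is positive with probability at least $1-C/k$, uniformly in $n$, and deduce a similar bound in high dimension. When chaos is understood as positive topological entropy, this answers Wolfram's question on the prevalence of chaotic rules in the limits of long range and high dimension. We also prove that a one-way rule has a weakly robust periodic solution with probability at least $1-Cn^{-k/50}$, in contrast with the rarity of such solutions with bounded periods. Consequently, almost every one-way cellular automaton is sensitive to initial conditions.

2020 *Mathematics Subject Classification*: 37B15, 37B40, 60C05.

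*Key words and phrases*: cellular automaton, de Bruijn graph, defect, periodic solution, random rule, sensitivity, topological entropy.

## 1 Introduction

How common is chaos among spatially extended dynamical systems? For *cellular automata* (*CA*) this is a counting question, as there are only finitely many rules with a given state space and neighborhood. Wolfram sorted CA into four empirical classes, and observed that the chaotic class becomes more frequent as the rule table grows [Wol1]. Problem 7 of his 1985 list [Wol2] asks how the classes are distributed among rules, and in particular whether chaos has probability one in the limit of many states, long range, or high dimension.

These classes have no formal definition, so we use two standard substitutes for chaos: positive topological entropy and sensitivity to initial conditions. Neither is easy to read off a rule. Entropy is uncomputable [HKC] and sensitivity is undecidable [DFV]. Choosing the rule at random does not immediately help, as both properties concern infinite time, while a long trajectory keeps reusing the same finite table. We therefore look for small parts of the table that force the property, and show that a typical table contains one.

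Our first result (Theorem 3.1) is that a random rule with $k$ neighbors has positive topological entropy with probability at least $1-C/k$, whatever the number of states. The configurations that the CA merely translates at a given velocity are described by a critical percolation on the de Bruijn graph. Two intersecting open cycles let the CA transport an arbitrary binary message. Such cycles exist with probability bounded away from zero, and the $k$ available velocities provide enough separate chances. The result for high dimension follows by restriction (Theorem 3.5).

Our second result concerns *one-way* CA, in which a site looks only at itself and at sites to its left. A *weakly robust periodic solution*, introduced by Gravner and Griffeath [GG], is a periodic pattern that invades every environment at a positive speed. Gravner and Liu [GL3] considered random two-neighbor rules with $n$ states and a fixed finite set of periods satisfying a divisibility condition. They proved that the probability of such a solution is asymptotic to a constant times $1/n$. This leaves open whether a typical rule has any weakly robust solution. We show that it does (Theorem 4.1), for every $k\ge2$, as soon as the table is large. It follows that almost every one-way CA is sensitive. The main tool is an exact formula that reduces the stability of a site in a periodic solution to the fate of one random defect during one period.

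Densities of CA properties were studied in [The, BT], where universality is shown to be typical in several restricted families of rules. For uniformly random rules, periodic solutions are analyzed in [GL1, GL2], and preimages of periodic configurations and surjectivity in [GK]. We know of no earlier proof that positive entropy or sensitivity is typical. The length scale of the cycles in Section 3 is the one familiar from critical random directed graphs [LS, GS], although we use no results on those graphs.

Two cases remain open: entropy when $n\to\infty$ with $k$ fixed, and sensitivity for two-sided neighborhoods. Also, our statements are topological, and we make no claim about the evolution from a random initial state.

Section 2 contains definitions and three short general facts. Sections 3 and 4, which are independent of each other, treat entropy and robust solutions.

## 2 Definitions and basic results

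Fix $n,k\ge 2$ and let
$$A=\{0,\dots,n-1\},\qquad m=k-1,\qquad N=n^m.$$
A *rule* is a function $f:A^k\to A$. Together with an integer $b$, it defines the global map
$$F(\xi)(i)=f(\xi(i+b+1),\dots,\xi(i+b+k)),\qquad \xi\in A^{\mathbb Z}.$$
The CA is *one-way* if $b=-k$. We call elements of $A^k$ *entries*. Throughout, the values of $f$ at different entries are independent and uniform on $A$. An entry is *exposed* once we have conditioned on its value. The letters $c$ and $C$ denote positive absolute constants.

We write $h(F)$ for the topological entropy of $F$. The CA is *sensitive* if there is a finite set of sites $I$ with the following property (see [Kur]). For every $\xi$ and $R$, some $\xi'$ agrees with $\xi$ on $[-R,R]$, while $F^t\xi'$ and $F^t\xi$ differ on $I$ for some $t\ge0$.

### 2.1 Translated configurations

For $1\le s\le k$, call an entry $w=w_1\dots w_k$ *$s$-open* if $f(w)=w_s$. For fixed $s$, entries are $s$-open independently with probability $1/n$. Let $Y_s$ be the set of configurations all of whose subwords of length $k$ are $s$-open, and let $h(Y_s)$ be the entropy of this subshift.

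**Proposition 2.1.** *If $h(Y_s)>0$ for two values of $s$, then $h(F)>0$ for every $b$.*

*Proof.* On the closed invariant set $Y_s$, the map $F$ is the translation by $b+s$. Thus $h(F)\ge|b+s|\,h(Y_s)$, and $b+s$ vanishes for at most one $s$. ∎

### 2.2 Periodic solutions and healing

In the rest of this section the CA is one-way. We write an entry as $(u,y)$, with *context* $u\in A^m$ and $y\in A$, and call the map $f_u=f(u,\cdot)$ the *row* of $u$.

A *periodic solution* is a trajectory $\eta_t=F^t\eta_0$ that is periodic in both space and time. It is *weakly robust* if there is a $v>0$ such that, whenever $\xi$ agrees with $\eta_0$ on a left half-line, $F^t\xi$ agrees with $\eta_t$ on $(-\infty,vt]$ for all large $t$.

Let $\tau$ be the least temporal period. Fix a site $i$, and put $a_t=\eta_t(i)$ and $u_t=(\eta_t(i-m),\dots,\eta_t(i-1))$. The *return map*
$$f_{u_{\tau-1}}\circ\dots\circ f_{u_0}$$
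fixes $a_0$. We say that the site *heals* if the return map has no other periodic point. This property does not depend on the choice of time origin. The solution *heals* if all its sites do. The first assertion below is the robustness criterion of [GG, GL3].

**Proposition 2.2.** *A periodic solution that heals is weakly robust. If, in addition, $\tau>1$, then the CA is sensitive.*

*Proof.* Suppose that a trajectory agrees with $\eta$ on $(-\infty,i-1]$ at a time divisible by $\tau$. This agreement persists, and the state at $i$ evolves by the return map from one period to the next. After $n$ periods it also agrees with $\eta$. Thus any $v<1/(n\tau)$ works.

If $\tau>1$, we may translate $\eta$ so that $\eta_t(0)\ne\eta_{t+1}(0)$ for infinitely many $t$. Given $\xi$ and $R$, form $\xi'$ and $\xi''$ by overwriting $\xi$ on $(-\infty,-R)$ with $\eta_0$ and $\eta_1$, respectively. For all large $t$, we have $F^t\xi'(0)=\eta_t(0)$ and $F^t\xi''(0)=\eta_{t+1}(0)$. At some time one of these differs from $F^t\xi(0)$. ∎

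### 2.3 The defect walk

The next identity is a form of a classical formula for random mappings [Bur].

**Proposition 2.3.** *Let $B\subset A$ and $H:A\to A$ be arbitrary, and let $g(y)$, $y\in A\setminus B$, be independent and uniform on $A$. The probability that $H\circ g$ has no cycle contained in $A\setminus B$ equals $|H^{-1}(B)|/n$.*

*Proof.* Let $Q$ be the matrix indexed by $A\setminus B$ in which $Q_{yy'}$ is the indicator of $H(g(y))=y'$. If there is no cycle, then $Q$ is nilpotent and $\det(I-Q)=1$. Otherwise $Q$ has eigenvalue $1$ and $\det(I-Q)=0$. The rows of $Q$ are independent, so the desired probability is $\det(I-\mathbb EQ)$. All rows of $\mathbb EQ$ are equal, so this determinant is $1-\operatorname{tr}\mathbb EQ=|H^{-1}(B)|/n$. ∎

We apply this as follows. Suppose that some entries are exposed, among them all those used by a periodic solution. Fix a site, and suppose that $u_0$ differs from $u_1,\dots,u_{\tau-1}$. Let $B$ be the set of $y$ for which $(u_0,y)$ is exposed, so that $a_0\in B$. The *defect walk* starts from an independent uniform state $y_1$ and follows
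$$y_{t+1}=f(u_t,y_t),\qquad 1\le t<\tau.$$
Condition on all rows other than that of $u_0$, and take $H=f_{u_{\tau-1}}\circ\dots\circ f_{u_1}$ and $g=f_{u_0}$. By Proposition 2.3, the conditional probability of healing is at most that of $y_\tau\in B$, with equality if $B=\{a_0\}$.

Now remove the conditioning on the rows, and expose entries as the walk needs them. The walk *collides* at time $t\in[1,\tau]$ if $(u_t,y_t)$ is already exposed, where $u_\tau=u_0$. Up to and including the first collision, each $y_t$ is uniform given the past. Suppose that the row of $u_t$ has at most $b_t$ exposed entries when the walk reaches it, and let $\beta=n^{-1}\sum_{t=1}^\tau b_t$. As $y_\tau\in B$ implies a collision,
$$\mathbb P(\text{the site heals})\le\mathbb P(\text{the walk collides})\le\beta.\tag{2.1}$$
Once $y_t=a_t$, the walk stays on the solution. Therefore, if $B=\{a_0\}$,
$$\mathbb P(\text{the site heals})\ge\frac\tau n(1-\beta).\tag{2.2}$$
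Finally, if all $b_t$ equal $1$, we recover a formula from [GL3]:
$$\mathbb P(\text{the site heals})=1-(1-1/n)^\tau.\tag{2.3}$$

## 3 Topological entropy

**Theorem 3.1.** *For all $n,k\ge2$, with probability at least $1-C/k$, there are at least $ck$ values of $s$ for which $h(Y_s)\ge N^{-1/3}$. In particular, for every $b$,*
$$\mathbb P(h(F)>0)\ge1-C/k.$$

We may assume that $k$ is large. All estimates in this section are uniform in $n$, because $N\ge2^m$. Let
$$L=\lfloor N^{1/3}/10\rfloor,$$
and assume that $L\ge 2k$.

The *de Bruijn graph* has vertex set $A^m$, and each entry $w$ is an edge from $w_1\dots w_m$ to $w_2\dots w_k$. For $\ell\ge m$, there are $n^{\ell-m}$ walks of length $\ell$ between any two vertices. For $\ell<m$ there is at most one, and it exists exactly when the last $m-\ell$ letters of the first vertex are the first $m-\ell$ letters of the second.

Let $\mathcal C$ be the set of simple directed cycles with length in $[2L,4L)$. At most $n^\ell/\ell$ of them have length $\ell$. We write $|G|$ for the number of edges of a subgraph $G$, and call $G$ $s$-open if all its edges are.

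### 3.1 Theta graphs

Take three words $x,y,z$ with lengths in $[L,2L)$ and total length $T$. Form a directed graph on their $T$ positions. Within each word, a position points to the next one. The last position of $z$ points to the first positions of $x$ and $y$, and the last positions of $x$ and $y$ point to the first position of $z$.

An *$i$-window* is a directed path with $i$ positions. For $i\le k$ there are $T+i-1\le7L$ of them. Let $R_i$ be the number of ordered pairs of distinct $i$-windows that spell the same word. We call the triple *good* if

- **(G1)** $x$ and $y$ have different first letters and different last letters; and
- **(G2)** $\sum_{j=0}^{m-1}n^{-j}R_{m-j}\le N^{-1/4}$.

By (G2), $R_m=0$. The words spelled by the $k$-windows of a good triple thus form a subgraph $\theta$ of the de Bruijn graph with $T+m$ edges. It consists of one path, which spells $z$, and two internally disjoint paths leading from its end back to its beginning. Hence $\theta$ has exactly two cycles, both are in $\mathcal C$, and $\theta$ is their union. Moreover, $\theta$ determines the triple up to the exchange of $x$ and $y$. Let $\Theta$ be the set of these subgraphs.

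Suppose that $\theta$ is $s$-open. Then every concatenation of the blocks $zx$ and $zy$ belongs to $Y_s$. By (G1), $Y_s$ has at least $2^j$ words of length $4Lj$, so that
$$h(Y_s)\ge\frac{\log2}{4L}\ge N^{-1/3}.\tag{3.1}$$

**Proposition 3.2.** *The sum $\mu=\sum_{\theta\in\Theta}n^{-|\theta|}$ satisfies $c\le\mu\le1$.*

*Proof.* Fix the three lengths, and choose the letters independently and uniformly. Then (G1) has probability $(1-1/n)^2\ge1/4$. Consider two distinct $i$-windows, with $i\le m$.

If they contain the same position at the same index, then they split or merge somewhere, and under (G1) they spell different words. If they are disjoint, they spell the same word with probability $n^{-i}$.

In the remaining case, their union is connected and has at most $2m$ positions, so it is a tree. It therefore has a height function that increases by one along each arc, and the two windows begin at different heights. Reveal the letters in order of height. Each of the $i$ required equalities compares a new letter of the higher window with an earlier letter. The probability is again $n^{-i}$.

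The expectation of the sum in (G2), restricted to (G1), is thus at most $49mL^2/N\le mN^{-1/3}$. By Markov's inequality, the triple is good with probability at least $1/4-mN^{-1/12}\ge1/5$.

There are $L^3$ choices of lengths, each with $n^T$ triples of weight $n^{-T-m}$, and each $\theta$ arises twice. Hence $L^3/(10N)\le\mu\le L^3/N$. ∎

Fix $\theta\in\Theta$. An *ear* is a walk of length $\ell\in[1,4L]$ that begins and ends at vertices of $\theta$ and uses no edge of $\theta$. Its *weight* is $n^{-\ell}$. Ears with given endpoints and a given length $\ell\ge m$ have total weight at most $1/N$.

Consider next an ear of length $j<m$. Its endpoints are $m$-windows, and the final $(m-j)$-window of the first spells the same word as the initial $(m-j)$-window of the second. These two shorter windows are distinct, as otherwise the ear would lie in $\theta$. Each of them extends to an $m$-window in the required direction in at most two ways. So there are at most $4R_{m-j}$ ears of length $j$, and by (G2) the ears shorter than $m$ have total weight at most $4N^{-1/4}$. Consequently,
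$$\text{total weight of all ears}\le\frac{(7L)^2\,4L}N+4N^{-1/4}\le\frac14,\tag{3.2}$$
$$\text{total weight of ears from a given vertex}\le\frac{7L\cdot4L}N+4N^{-1/4}\le5N^{-1/4}.\tag{3.3}$$

A cycle $\Gamma\in\mathcal C$ with edges both inside and outside $\theta$ alternates between ears and *runs*, which are its maximal subpaths in $\theta$. The product of the weights of its ears is $n^{-|\Gamma\setminus\theta|}$. Only one vertex of $\theta$ has two outgoing edges, so there are at most two possible runs with given endpoints.

### 3.2 A single velocity

Let $E_s$ be the event that some $\theta\in\Theta$ is $s$-open.

**Proposition 3.3.** *For every $s$, $\mathbb P(E_s)\ge\mu/16$.*

*Proof.* Let $X$ and $Z$ count the $s$-open members of $\mathcal C$ and $\Theta$, respectively. Then $Z\le X^2$. Condition on a fixed $\theta$ being $s$-open. The conditional expectation of $X$ is $\sum_{\Gamma\in\mathcal C}n^{-|\Gamma\setminus\theta|}$.

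The cycles contained in $\theta$ contribute $2$. Those with no edge in $\theta$ contribute at most $\sum_{2L\le\ell<4L}1/\ell\le1$. A cycle with $j\ge1$ ears is determined by the list of its ears and at most two choices for each run. By (3.2), these cycles contribute at most $\sum_{j\ge1}2^{-j}=1$.

The conditional expectation of $X$ is thus at most $4$. By Jensen's inequality, that of $X^{-2}$ is at least $1/16$. Therefore
$$\mathbb P(Z>0)=\sum_{\theta\in\Theta}n^{-|\theta|}\,\mathbb E[Z^{-1}\mid\theta\text{ is $s$-open}]\ge\mu/16.\qquad∎$$

### 3.3 Two velocities

We use the van den Berg–Kesten–Reimer inequality [Rei]. On a finite product of finite probability spaces, let $E\,\square\,E'$ be the event that there are two disjoint sets of coordinates whose values guarantee $E$ and $E'$, respectively. Then $\mathbb P(E\,\square\,E')\le\mathbb P(E)\mathbb P(E')$.

**Proposition 3.4.** *For $s\ne s'$,*
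$$\mathbb P(E_s\cap E_{s'})\le\mathbb P(E_s)\mathbb P(E_{s'})+CmN^{-1/4}.$$

*Proof.* Suppose that $E_s\cap E_{s'}$ occurs but $E_s\,\square\,E_{s'}$ does not. Then some $s$-open $\theta\in\Theta$ shares an edge with some $s'$-open $\Gamma\in\mathcal C$. Every shared edge $w$ satisfies $w_s=w_{s'}$.

If a walk has vertices $v_0,\dots,v_m$, then the $s$th letters of its $m$ edges spell $v_{s-1}$. Thus $m$ consecutive shared edges would give $v_{s-1}=v_{s'-1}$, which is impossible on a simple cycle longer than $m$. Hence $\Gamma$ is not contained in $\theta$, and all its runs are shorter than $m$. At most $2m$ such runs begin at any given vertex.

Fix $\theta$. We sum $n^{-|\Gamma\setminus\theta|}$ over these cycles according to their number $j$ of ears.

If $j=1$, there are at most $7L\cdot2m$ choices for the run. The ear then has given endpoints and length at least $m$. The contribution is at most $14Lm\cdot4L/N\le mN^{-1/3}$.

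If $j\ge2$, choose the first ear, then a run and an ear $j-1$ times, and then the last run. By (3.2) and (3.3), the contribution is at most
$$\tfrac14\,(10mN^{-1/4})^{j-1}\cdot2.$$

The total over $j$ is at most $CmN^{-1/4}$. Multiply by $n^{-|\theta|}$, sum over $\theta$, and use $\mu\le1$. ∎

*Proof of Theorem 3.1.* Let $U$ be the number of $s$ for which $E_s$ occurs. By Propositions 3.2 and 3.3, $\mathbb EU\ge ck$. By Proposition 3.4,
$$\operatorname{Var}U\le k+Ck^3N^{-1/4}\le Ck.$$
Chebyshev's inequality gives $\mathbb P(U<\mathbb EU/2)\le C/k$. Now apply (3.1) and Proposition 2.1. ∎

### 3.4 Higher dimensions

**Theorem 3.5.** *Consider a uniformly random rule with $n\ge2$ states on $\mathbb Z^d$, whose neighborhood is the $\ell^1$ ball or the $\ell^\infty$ ball of radius $r\ge1$. Its topological entropy is positive with probability at least $1-C/(rd)$.*

*Proof.* The map $\varphi(v)=\sum_{j=1}^d jv_j$ takes $\mathbb Z^d$ onto $\mathbb Z$, and takes the neighborhood onto an interval of $k\ge2rd+1$ integers. The configurations $\xi\circ\varphi$, $\xi\in A^{\mathbb Z}$, form a closed invariant set. On this set the CA is conjugate to a one-dimensional CA with $k$ neighbors. Distinct words of length $k$ give distinct entries of the original table, so the one-dimensional rule is uniformly random and Theorem 3.1 applies. ∎

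## 4 Robust periodic solutions

**Theorem 4.1.** *For all $n,k\ge2$, with probability at least $1-Cn^{-k/50}$, the random one-way CA has a weakly robust periodic solution and is sensitive.*

By Proposition 2.2, it suffices to find a periodic solution with $\tau>1$ that heals. For $k\ge4$ a single orbit provides one. For $k=2$, the case studied in [GL3], and for $k=3$, we use a second moment argument.

### 4.1 At least four neighbors

*Proof of Theorem 4.1 for $k\ge4$.* Let $p$ be the largest prime not exceeding $m$. Then $p\ge3$, and $p\ge k/2$ by Bertrand's postulate. Let $M=n^p$, which we may assume is large.

A nonconstant configuration with spatial period $p$ uses $p$ distinct rows, and one entry in each. Among the $p$-periodic configurations, only its translates use these rows. Start from a fixed nonconstant $p$-periodic configuration, and stop when the orbit becomes constant or repeats up to translation. Until then, each new configuration is uniform among the $M$ possibilities, as in the comparison with random mappings in [GL2].

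Let $t_0=\lceil M^{0.55}\rceil$. The probability of not stopping by time $t_0$ is at most $\exp(-t_0^2/(2M))$. The probability of stopping by then at a constant configuration, or at a translate of one of the preceding $\lfloor M^{0.4}\rfloor$ configurations, is at most
$$t_0\,\frac{n+pM^{0.4}}M\le CpM^{-0.05}.$$

Otherwise we reach a periodic solution with $\tau>M^{0.4}$. At each site, the $\tau$ contexts are distinct and each of their rows has exactly one exposed entry. By (2.3) and $n\le M^{1/3}$, some site fails to heal with conditional probability at most
$$p(1-1/n)^\tau\le p\exp(-M^{1/15}).$$
As $p\le\log_2M$, the total failure probability is at most $CM^{-1/25}\le Cn^{-k/50}$. ∎

### 4.2 Traveling waves

From now on, $k\in\{2,3\}$ and $n$ is large. We reset our parameters to
$$L=\lfloor n^{0.8}\rfloor,\qquad S=\lfloor n^{0.3}\rfloor,\qquad\lambda=SL/n\sim n^{0.1}.$$
A *wave* is a triple $\gamma=(\ell,s,a)$, where $L\le\ell<2L$, $1\le s\le S$, and $a$ is a word indexed by $\mathbb Z/\ell\mathbb Z$, considered up to rotation. Its entries are
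$$e_t=(a_{t-ms},\dots,a_{t-s},a_t).$$
The wave *occurs* if $f(e_t)=a_{t+1}$ for all $t$. In that case $\eta_t(i)=a_{t+si}$ is a periodic solution. All its sites see the same sequence of entries, up to a shift in time, so the solution heals if one site does.

A wave is *admissible* if

- **(A1)** the equalities $a_{t-s}=a_i$, $a_{t+1}=a_j$, $a_{i+1}=a_{j-s}$ hold together only when $i=t-s$ and $j=t+1$;
- **(A2)** no letter appears in $a$ more than five times; and
- **(A3)** at most $n^{0.7}$ positions of $a$ carry a repeated letter.

Taking $i=t-s$ in (A1) shows that the $\ell$ pairs $(a_{t-s},a_t)$ are distinct. Thus an admissible wave has $\ell$ distinct entries, has least period $\ell$, and occurs with probability $n^{-\ell}$.

**Proposition 4.2.** *For fixed $\ell$ and $s$, a uniformly random word gives an admissible wave with probability at least $1-Cn^{-0.1}$.*

*Proof.* Condition (A2) fails with probability at most $\ell^6/n^5\le Cn^{-0.2}$. The expected number of positions with a repeated letter is at most $\ell^2/n\le4n^{0.6}$, so (A3) fails with probability at most $4n^{-0.1}$.

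For (A1), write $i=t-s+d$ and $j=t+1+d'$, with $(d,d')\ne(0,0)$. Relative to $t-s$, the equalities compare the pairs of positions
$$\{0,d\},\qquad\{s+1,s+1+d'\},\qquad\{1+d,1+d'\}.$$
At least two of these pairs have two elements. Two pairs can be equal only if $(d,d')$ is $(s+1,-s-1)$, $(-1,-2)$ or $(2s,s)$. In these three cases the probability of the equalities is at most $n^{-1}$, and in all others it is at most $n^{-2}$. For all but $C\ell$ values of $(d,d')$, the six positions are distinct and the probability is $n^{-3}$.

Summing over $t$, $d$ and $d'$, we see that (A1) fails with probability at most
$$C(\ell/n+\ell^2/n^2+\ell^3/n^3)\le Cn^{-0.2}.\qquad∎$$

**Proposition 4.3.** *Condition on the occurrence of an admissible wave $\gamma$. The expected number of other admissible waves that occur and share an entry with $\gamma$ is at most $3SL^2/n^2$.*

*Proof.* Let $\gamma'=(\ell',s',a')$ be such a wave, with entries $e'_t$. Call a time $t$ *old* if $e'_t$ is an entry of $\gamma$, and *new* otherwise. Let $W=3kS$.

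We first show that there are no $W$ consecutive old times. Suppose that $e'_t=e_{\psi(t)}$ for $0\le t<W$. As both waves occur, for these $t$ we have
$$a'_{t-s'}=a_{\psi(t)-s},\qquad a'_t=a_{\psi(t)},\qquad a'_{t+1}=a_{\psi(t)+1}.$$
For $s'\le t\le W-2$, the indices $\psi(t)$, $i=\psi(t-s')$ and $j=\psi(t+1)$ therefore satisfy the three equalities in (A1). Hence
$$\psi(t-s')=\psi(t)-s,\qquad\psi(t+1)=\psi(t)+1.$$
So $\psi$ is a translation on $[s',W-1]$, and the choice $t=2s'$ gives $s'=s$. Now $a'$ and a rotation of $a$ agree on at least $ms+1$ consecutive positions and obey the same recursion. They coincide from then on, so $\gamma'=\gamma$, a contradiction.

For fixed $\ell'$ and $s'$, the word $a'$ is determined by $f$ and the *seed* $(a'_{-ms'},\dots,a'_0)$, which has length $r=ms'+1\le W$. Given a seed, we generate $a'_1,\dots,a'_{\ell'}$ in order, exposing entries as needed. For the result to be admissible, the entry at each new time in $[0,\ell')$ must be previously unexposed. There are two cases.

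*Case 1: there are $W$ consecutive new times.* Rotate $a'$ so that time $0$ is old and the preceding $W$ times are new. At most $\ell n^{r-k}$ seeds make time $0$ old. The last $r$ generated letters must come from unexposed entries and reproduce the seed, which has probability at most $n^{-r}$. Summing over $\ell'$ and $s'$, the contribution is at most
$$SL\cdot\ell n^{-k}\le2SL^2/n^2.$$

*Case 2: all blocks of consecutive old times and of consecutive new times are shorter than $W$.* Rotate $a'$ so that an old block begins at time $0$, and let $q=\lfloor L/(2W)\rfloor$. The next $q$ old blocks begin before time $L$, and there are at most $(2W)^q$ choices for their starting times.

If such a block begins at $t$, then $t-1$ is new, so $a'_t$ must be the value of an unexposed entry. The context of $e'_t$ is already known, and by (A2) at most five values of $a'_t$ make $t$ old. The contribution is thus at most
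$$SL\,n^W(10W/n)^q.$$
As $W$ has order $n^{0.3}$ and $q$ has order $n^{0.5}$, this is less than $SL^2/n^2$ for large $n$. ∎

*Proof of Theorem 4.1 for $k=2,3$.* Let $Z$ be the number of admissible waves that occur and heal. For given $\ell$ and $s$, there are at most $n^\ell/\ell$ admissible waves. In particular,
$$\sum_\gamma\mathbb P(\gamma\text{ occurs})\le\sum_{\ell,s}\frac1\ell\le S.\tag{4.1}$$

The context of $e_t$ ends with the letter $a_{t-s}$. By (A2), a wave or its defect walk visits any row at most five times in a period. We consider at most two waves and two walks at once, so we may always take $b_t=20$ in Section 2.3. We may take $b_t=1$ if $a_{t-s}$ appears only once in $a$ and does not appear in the other wave.

For a single wave, (A3) allows us to choose the time origin so that $a_{-s}$ is not repeated. By (2.2), an admissible wave that occurs heals with conditional probability at least $(\ell/n)(1-40L/n)$. With Proposition 4.2, this gives
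$$\mathbb EZ\ge(1-Cn^{-0.1})\sum_{\ell,s}\frac1\ell\cdot\frac\ell n=(1-Cn^{-0.1})\lambda.\tag{4.2}$$

To bound $\mathbb EZ(Z-1)$, we divide the ordered pairs $(\gamma,\gamma')$ of distinct admissible waves into three types.

*Pairs that share an entry.* Given that both occur, $\gamma$ heals with probability at most $40L/n$, by (2.1). By (4.1) and Proposition 4.3, these pairs contribute at most
$$S\cdot\frac{3SL^2}{n^2}\cdot\frac{40L}n\le Cn^{-0.2}\lambda^2.$$

*Pairs with no common entry, in which more than $n^{0.7}$ positions of $a'$ carry a letter of $a$.* Both waves occur with probability $n^{-\ell-\ell'}$. For a uniform word $a'$, the number of such positions is binomial with mean at most $4n^{0.6}$. For large $n$ it exceeds $n^{0.7}$ with probability at most $\exp(-n^{0.7})$. These pairs contribute at most $S^2\exp(-n^{0.7})$.

*The remaining pairs.* Again both waves occur with probability $n^{-\ell-\ell'}$, and we condition on this event. In each word, all but $2n^{0.7}$ positions carry a letter that appears nowhere else in either word. Choose the two time origins so that the initial contexts end with such letters.

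Given all rows except those of the two initial contexts, the two healing events are independent. By Proposition 2.3, the probability that both waves heal therefore equals the probability that two independently started defect walks end on their respective solutions. This requires both walks to collide. Expose the first walk and then the second, and apply the collision bound in (2.1) to each. The probability is at most
$$\frac{\ell+40n^{0.7}}n\cdot\frac{\ell'+40n^{0.7}}n.$$
These pairs thus contribute at most
$$\Bigl(\sum_{\ell,s}\frac{\ell+40n^{0.7}}{\ell n}\Bigr)^2\le(1+Cn^{-0.1})\lambda^2.$$

Combining the three bounds with (4.2), we get
$$\mathbb P(Z=0)\le\frac{\operatorname{Var}Z}{(\mathbb EZ)^2}\le\frac1{\mathbb EZ}+Cn^{-0.1}\le Cn^{-0.1}\le Cn^{-k/50}.$$
Proposition 2.2 ends the proof. ∎

## 5 Conclusions and open problems

Positive topological entropy is typical for CA with long range or in high dimension. Weakly robust periodic solutions, and with them sensitivity, are typical for one-way CA with a large table. In each case the property is forced by a structure whose size grows with the table. For two neighbors, the robust solutions we find have temporal period of order $n^{0.8}$, which reconciles Theorem 4.1 with the rarity of bounded periods in [GL3]. We end with some questions that our methods do not resolve.

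1. Does $\mathbb P(h(F)>0)$ tend to $1$ as $n\to\infty$ with $k$ fixed?
2. Is a typical CA with a two-sided neighborhood sensitive?
3. Our lower bound on $h(F)$ is exponentially small in $k$. Is $h(F)$ typically of order $k\log n$?
4. Does a typical rule, started from the uniform product measure, produce entropy at a positive rate?
5. For $k=2$, what is the order of the least temporal period of a weakly robust solution? Can such a solution typically emerge from a finite seed, as in [GG]?
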